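# The variational principle for the canonical map of a Matsumoto algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be the canonical unital completely positive map of the Matsumoto algebra of a subshift $\Lambda$, and let $T$ be the map it induces on the spectrum of the diagonal. For every $\Lambda$ we prove that the supremum of the Connes–Narnhofer–Thirring entropies of $\sigma$ is exactly $h_{\rm top}(T)$.

We then show that $h_{\rm top}(\Lambda)$, this supremum, and the Voiculescu entropy of $\sigma$ can be any three numbers $0\le a\le b\le t\le\infty$ with $b<\infty$. So the variational principle fails in general. It fails even for a simple purely infinite Matsumoto algebra, but it holds for the Dyck shifts.

A question of Pinzari, Watatani and Yonetani on their general entropy bound is answered in the negative.

## Introduction

Let $\mathcal A$ be a unital $C^*$-algebra with an action $\gamma$ of the circle, and let $x_1,\dots,x_d$ be elements of grade 1 with $\sum_jx_jx_j^*=1$. The unital completely positive (ucp) map
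$$\sigma(a)=\sum_jx_jax_j^*$$
is a noncommutative shift. It has a topological entropy ${\rm ht}(\sigma)$ in the sense of Voiculescu and Brown [V], [B]. For each invariant state $\phi$ it has a CNT entropy $h_\phi(\sigma)$ [CNT]. The variational principle is the assertion that $\sup_\phi h_\phi(\sigma)={\rm ht}(\sigma)$.

The principle was proved for the Cuntz algebras by Choda [Ch], and Boca and Goldstein [BG] computed ${\rm ht}(\sigma)$ for the Cuntz–Krieger algebras. For the Matsumoto algebra $\mathcal O_\Lambda$ of an arbitrary subshift, Pinzari, Watatani and Yonetani [PWY, Theorem 7.10] proved
$$h_{\rm top}(\Lambda)\le{\rm ht}(\sigma)\le h_{\rm top}(\Lambda)+2\limsup_n\tfrac1n\log\dim\mathcal Q_n,\tag{0.1}$$
where $\dim\mathcal Q_n$ counts the possible pasts of length at most $n$. They obtained the variational principle when the last term vanishes, for instance for sofic shifts and $\beta$-shifts.

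Kerr and Pinzari [KP] extended this to pressure and to a class of Pimsner algebras, again assuming that the coefficient algebra contributes no entropy. Matsumoto [M2] estimated ${\rm ht}(\sigma)$ by the volume entropy of a $\lambda$-graph system (we follow the account in [MNTY, Appendix A]). For general $C^*$-dynamical systems the principle is known to fail, for example for suitable binary shifts [NS]. Our aim is to decide what happens for subshifts when no growth condition is imposed.

The paper is arranged as follows. Section 1 introduces systems of commutative type, a class containing all Matsumoto algebras. Such a system has a diagonal $\mathcal D=C(Y)$, on which $\sigma$ is induced by a local homeomorphism $T$.

In section 2 we determine the measure-theoretic side of the principle (Theorem 2.1). Every invariant state satisfies $h_\phi(\sigma)\le h_{\phi|_{\mathcal D}}(T)$, and
$$\sup_\phi h_\phi(\sigma)=h_{\rm top}(T).$$
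The upper bounds for $h_\phi(\sigma)$ in [PWY] and [KP] pass through approximation entropies. This one cannot, since ${\rm ht}(\sigma)$ may be larger.

Section 3 gives an upper bound for ${\rm ht}(\sigma)$ sharper than (0.1). It yields the variational principle for the Dyck shifts, where $\dim\mathcal Q_n$ grows exponentially.

Section 4 gives a lower bound for ${\rm ht}(\sigma)$ that does not come from an invariant state. In section 5 we use it to show that
$$h_{\rm top}(\Lambda)\le\sup_\phi h_\phi(\sigma)\le{\rm ht}(\sigma)$$
are the only relations among these three numbers when the middle one is finite (Theorem 5.1). In particular all invariant states may have entropy zero while ${\rm ht}(\sigma)=\infty$. The factor 2 in (0.1) can be replaced by 1 and by nothing smaller. Simplicity does not restore the principle (Theorem 5.2).

The last section answers the question raised after [PWY, Theorem 7.7]. We do not obtain a closed formula for ${\rm ht}(\sigma)$ valid for every subshift.

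## 1. Systems of commutative type

Write $\mathcal A^k$ for the spectral subspaces of $\gamma$, and let $\Sigma=\{1,\dots,d\}$. We say that the system is of *commutative type* if $\mathcal A$ is generated by the $x_j\in\mathcal A^1$ and a separable unital commutative $C^*$-subalgebra $\mathcal B\subset\mathcal A^0$ such that
$$\sum_jx_jx_j^*=1,\qquad x_i^*\mathcal Bx_j=0\quad(i\ne j),\qquad x_j^*\mathcal Bx_j\subset\mathcal B.$$

For a word $\alpha$, let $x_\alpha$ be the corresponding product, and put $q_\alpha=x_\alpha^*x_\alpha$ and $\rho_\alpha(b)=x_\alpha^*bx_\alpha$. The $x_\alpha$ of a fixed length are partial isometries with orthogonal ranges, and $bx_\alpha=x_\alpha\rho_\alpha(b)$. Hence the elements $x_\alpha bx_\beta^*$ are total in $\mathcal A$.

The closed span $\mathcal D=C(Y)$ of the $x_\alpha bx_\alpha^*$ is commutative and satisfies the same conditions as $\mathcal B$. The map $\sigma$ restricts to an endomorphism $f\mapsto f\circ T$ of $\mathcal D$. The projections $x_jx_j^*$ define a clopen partition $\mathcal Z=\{Z_j\}$ of $Y$, and $T$ maps $Z_j$ homeomorphically onto the support of $q_j$. We write $y\mapsto jy$ for the inverse. Thus $\rho_j(f)(y)=f(jy)$ on the support of $q_j$, and $\rho_j(f)=0$ elsewhere.

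Averaging over $\gamma$ and then taking the limit of the maps $a\mapsto\sum_{|\eta|=n}x_\eta x_\eta^*ax_\eta x_\eta^*$ gives a conditional expectation $E:\mathcal A\to\mathcal D$. It kills $x_\alpha fx_\beta^*$ for $\alpha\neq\beta$, and it satisfies $E\sigma=\sigma E$ and $E(x_\alpha^*ax_\alpha)=x_\alpha^*E(a)x_\alpha$.

The following maps are variants of those in [B] and [PWY, section 7]. For a finite interval $F\subset\mathbb N$, let $K_F$ be the Hilbert space with a basis indexed by the words over $\Sigma$ whose length lies in $F$. Define
$$\Phi_F:\mathcal A\to B(K_F)\otimes\mathcal D,\qquad\Phi_F(a)_{\alpha\beta}=E(x_\alpha^*ax_\beta),$$
$$\Theta_F:B(K_F)\otimes\mathcal D\to\mathcal A,\qquad\Theta_F(b)=|F|^{-1}\sum_{\alpha,\beta}x_\alpha b_{\alpha\beta}x_\beta^*.$$
Both are completely positive. The map $\Theta_F$ is unital, $\Phi_F(1)={\rm diag}(q_\alpha)$, and $\Theta_F\Phi_F(1)=1$.

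Let $f\in\mathcal D$ and $\min F\ge l+\max(|\mu|,|\nu|)$. Direct multiplication gives
$$\Phi_F(\sigma^l(x_\mu fx_\nu^*))_{\alpha\beta}=\begin{cases}q_\alpha q_\beta\,\rho_\xi(f)&\text{if }\alpha=\eta\mu\xi,\ \beta=\eta\nu\xi,\ |\eta|=l,\\0&\text{otherwise.}\end{cases}\tag{1.1}$$

**1.1. Lemma.** *For $F=[k,2k)$ and $k\to\infty$, the maps $\Theta_F\Phi_F$ converge to the identity pointwise in norm. In particular $\mathcal A$ is nuclear and $E$ is faithful.*

*Proof.* We have $\sum_{|\xi|=t}x_\xi\rho_\xi(f)x_\xi^*=f$ for every $t$. So by (1.1), for large $k$ the map $\Theta_F\Phi_F$ multiplies $x_\mu fx_\nu^*$ by $1-\big||\mu|-|\nu|\big|/k$. This gives the convergence, and hence nuclearity. If $a\ge0$ and $E(a)=0$, the positive matrices $\Phi_F(a)$ have zero diagonal. They therefore vanish, and $a=0$. ∎

For a finite set $\omega\subset\mathcal A$, let ${\rm rcp}(\omega,\delta)$ be the least rank of a finite-dimensional $C^*$-algebra $\mathcal C$ admitting ucp maps $\Psi_1:\mathcal A\to\mathcal C$ and $\Psi_2:\mathcal C\to\mathcal A$ with $\|\Psi_2\Psi_1(a)-a\|<\delta$ for $a\in\omega$. Then
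$${\rm ht}(\sigma)=\sup_{\omega,\delta}\limsup_n\tfrac1n\log{\rm rcp}\big(\omega\cup\dots\cup\sigma^{n-1}\omega,\delta\big).$$

We use four standard facts [KP, sections 2 and 3]:

- This definition agrees with Brown's.
- It suffices to let $\omega$ run through an increasing sequence with total union.
- The entropy does not increase on passing to an invariant subalgebra.
- On a commutative algebra it is the classical topological entropy.

In particular ${\rm ht}(\sigma)\ge h_{\rm top}(T)$.

**1.2. Matsumoto algebras.** Let $\Lambda$ be a subshift, $\Lambda_+$ its one-sided version, and $\Lambda^*$ its set of admissible words. Let $\theta_n$ be the number of admissible words of length $n$. The algebra $\mathcal O_\Lambda$ is generated by the images $S_j$ in the Calkin algebra of the creation operators on $\ell^2(\Lambda^*)$; see [M1] and [PWY, 4.1].

It is of commutative type, with $x_j=S_j$ and $\mathcal B$ generated by the $q_\alpha$. The algebra $\mathcal Q_n$ is generated by the $q_\alpha$ with $|\alpha|\le n$.

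The *$r$-past* of a word $p$ is $L_r(p)=\{\alpha:|\alpha|\le r,\ \alpha p\in\Lambda^*\}$. Since $\mathcal D$ consists of diagonal operators modulo compacts, $Y$ has the following two properties.

- **(Y1)** Each $y\in\Lambda_+$ defines a point of $Y$, and $q_\alpha(y)=1$ exactly when $\alpha y\in\Lambda_+$. On these points $T$ is the shift.
- **(Y2)** The values at a point of $Y$ of finitely many of the functions $\sigma^l(S_jS_j^*)$ and $\sigma^l(q_\alpha)$ are also their values at arbitrarily long words $p\in\Lambda^*$.

So $\dim\mathcal Q_n$ is at most the number of $n$-pasts. The functions in (Y2) generate $\mathcal D$. Hence $h_{\rm top}(T)$ is the supremum over $r$ of the exponential growth rate of the number of *$(n,r)$-names*. The name of a long word consists of its first $n$ letters and the $r$-pasts of its suffixes starting at those letters. In particular $h_{\rm top}(T)\ge h_{\rm top}(\Lambda)$.

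## 2. CNT entropy of the canonical map

We recall the definition in information-theoretic form [CNT], [NS]. A finite convex decomposition of a state $\phi$, indexed by $n$-tuples, is the same thing as a random tuple $U=(U_0,\dots,U_{n-1})$ together with states $\phi_U$ of mean $\phi$. For ucp maps $\kappa_l$ from finite-dimensional algebras into $\mathcal A$,
$$H_\phi(\kappa_0,\dots,\kappa_{n-1})=\sup\Big\{H(U)-\sum_lH(U_l)+\sum_l\chi_l\Big\}.\tag{2.1}$$
The supremum is over all decompositions, and
$$\chi_l=S(\phi\circ\kappa_l)-\mathbb E\,S\big(\mathbb E[\phi_U|U_l]\circ\kappa_l\big).$$
Here $H$ is Shannon entropy and $S$ is von Neumann entropy. For an invariant state $\phi$,
$$h_\phi(\sigma)=\sup_\kappa\lim_n\tfrac1nH_\phi(\kappa,\sigma\kappa,\dots,\sigma^{n-1}\kappa).$$

We use the usual notation $S(\cdot|\cdot)$ and $I(\cdot:\cdot|\cdot)$, together with strong subadditivity and data processing. We also need two properties of a pinching $\varrho\mapsto\varrho'=\sum_jP_j\varrho P_j$. The increase $S(\varrho')-S(\varrho)$ is the relative entropy of $\varrho$ with respect to $\varrho'$, so it is convex in $\varrho$. It is at most the Shannon entropy of $({\rm Tr}\,\varrho P_j)_j$. See [NC, Chapter 11].

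**2.1. Theorem.** *Consider a system of commutative type. Let $\phi$ be a $\sigma$-invariant state, and let $m$ be the measure on $Y$ that it defines. Then*
$$h_\phi(\sigma)\le h_m(T),$$
*with equality if $\mathcal D$ is in the centralizer of $\phi$. Consequently*
$$\sup_\phi h_\phi(\sigma)=h_{\rm top}(T).$$

*Proof.* Fix a ucp map $\kappa:M\to\mathcal A$ with $M$ finite-dimensional, and fix $\varepsilon>0$. Put $h_0=H_m(\mathcal Z\,|\,T^{-1}\mathfrak B)$, where $\mathfrak B$ is the Borel $\sigma$-algebra of $Y$.

*Step 1: reduction to a finite model.* By Lemma 1.1, choose $F$ with $\|\Theta_F\Phi_F\kappa-\kappa\|<\varepsilon$. Add to $\Phi_F\kappa$ a state of $M$ multiplied by $1-\Phi_F(1)$. This gives a ucp map $\kappa':M\to B(K_F)\otimes C(Y)$ with $\|\Theta_F\kappa'-\kappa\|<\varepsilon$.

Take a finite Borel partition $\mathcal P$ refining $\mathcal Z$, and replace $\kappa'$ on each atom by its value at one point of that atom. If the atoms are small, the resulting ucp map $\kappa'':M\to B(K_F)\otimes\mathbb C^{\mathcal P}$ is within $\varepsilon$ of $\kappa'$.

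We can also arrange that
$$H_m\big(\mathcal Z\,\big|\,T^{-1}\mathcal Z\vee\dots\vee T^{-t}\mathcal Z\vee T^{-t-1}\mathcal P\big)\le h_0+\varepsilon\qquad(t\in F).\tag{2.2}$$
Indeed, a point is determined by its first $t$ letters and its image under $T^t$. So as $\mathcal P$ is refined the conditioning partitions increase to $T^{-1}\mathfrak B$, and martingale convergence applies.

A state on $B(K_F)\otimes C(Y)$ is a matrix-valued measure, so it extends to bounded Borel functions. We regard it as the joint state of a quantum register and a random point of $Y$.

Fix $n$ and a decomposition $(U,\phi_U)$, and write $\mathcal P_k=\bigvee_{i<k}T^{-i}\mathcal P$. For $0\le l\le n$, let $X_l$ be the finite system consisting of the register $K_F$ and the $\mathcal P_{n-l+1}$-atom of the point. Given $U$, its state is $\phi_U\sigma^l\Theta_F$.

Let $\chi_l$ be as in (2.1), with $\kappa_l=\sigma^l\kappa$. Continuity of entropy on the state space of $M$ and data processing give $\chi_l\le I(U_l:X_l)+\varepsilon'$. Here $\varepsilon'$ depends only on $M$ and $\varepsilon$, and tends to $0$ with $\varepsilon$. Moreover
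$$H(U)-\sum_lH(U_l)=-\sum_lI(U_l:U_{>l}),$$
$$I(U_l:X_l)-I(U_l:U_{>l})\le I(U_l:X_l|U_{>l}).$$
So the expression in (2.1) is at most $n\varepsilon'+J$, where
$$\begin{aligned}J&=\sum_{l<n}\big[S(X_l|U_{>l})-S(X_l|U_{\ge l})\big]\\&=\sum_{l<n}\big[S(X_l|U_{>l})-S(X_{l+1}|U_{>l})\big]+S(X_n)-S(X_0|U).\end{aligned}\tag{2.3}$$

*Step 2: a common extension of $X_l$ and $X_{l+1}$.* Splitting off the first or the last letter of a word gives $K_{F+1}=\mathbb C^d\otimes K_F=K_F\otimes\mathbb C^d$. With these identifications,
$$\sigma\Theta_F(b)=\Theta_{F+1}(1\otimes b),\qquad\Theta_F(b)=\Theta_{F+1}\Big(\sum_j\rho_j(b)\otimes e_{jj}\Big).\tag{2.4}$$

Fix $l<n$. Consider the register $K_{F+1}$ and a point $y$, in the state $\phi_U\sigma^l\Theta_{F+1}$. Write the register as $(L,K')$ or as $(K,C)$, where $L$ is the first letter and $C$ the last. Let $G$ be the $\mathcal P_{n-l}$-atom of $y$.

By the first identity in (2.4), $(K',G)$ is a copy of $X_{l+1}$. Now measure $C$ in the standard basis, call the outcome $j$, and put $z=jy$. By the second identity, $(K,\mathcal P(z),G)$ is a copy of $X_l$. Both statements hold jointly with $U$.

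We also need the classical marginals. We have $\Theta_F(e_{\alpha\alpha}\otimes f)=|F|^{-1}x_\alpha fx_\alpha^*$. So measuring the word in the state $\phi_U\sigma^l\Theta_F$ produces the first $t$ letters of $T^lu$ and the point $T^{l+t}u$. Here $t$ is uniform in $F$, and $u$ has law $\phi_U|_{\mathcal D}$.

It follows that, given $U$, the point of $X_l$ is distributed as $T^lz_0$, where $z_0$ is the point of $X_0$. Its unconditional law is $m$.

*Step 3: the increments.* Put $V=U_{>l}$. The $l$-th bracket in the second line of (2.3) is $A_l+B_l+C_l$, where
$$\begin{aligned}A_l&=S(K,\mathcal P(z),G|V)-S(K,j,G|V),\\B_l&=S(K,j,G|V)-S(K,C,G|V),\\C_l&=S(L,K',G|V)-S(K',G|V).\end{aligned}$$

Since $j$ is a function of $\mathcal P(z)$, dropping the conditioning on $K$ and $V$ gives
$$A_l\le H(\mathcal P(z)\,|\,j,G)\le H_m(\mathcal P\,|\,T^{-1}\mathcal P_{n-l})-h_0.$$

The term $C_l$ equals $S(L|K',G,V)$. It can only increase if we drop $V$, then measure $K'$, and then measure $L$. By the description of the marginals and (2.2),
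$$C_l\le h_0+\varepsilon.$$

The term $B_l$ is the mean increase of entropy under the pinching of $C$, for the states conditioned on $(G,V)$. By convexity it can only increase if we condition on $(G,U)$ instead. Hence
$$B_l\le H(j\,|\,G,U)\le H\big(\mathcal P(T^lz_0)\,\big|\,\mathcal P_{n-l}(T^{l+1}z_0),U\big).$$

*Step 4: summation.* By the chain rule,
$$\sum_lB_l\le H(\mathcal P_{n+1}(z_0)|U)\le S(X_0|U).$$
So these terms are cancelled by the last term of (2.3). Similarly,
$$\sum_l(A_l+C_l)\le H_m(\mathcal P_{n+1})-H_m(\mathcal P)+n\varepsilon.$$
Finally $S(X_n)\le H_m(\mathcal P)+\log\dim K_F$. Therefore
$$H_\phi(\kappa,\dots,\sigma^{n-1}\kappa)\le H_m(\mathcal P_{n+1})+\log\dim K_F+n(\varepsilon+\varepsilon').$$
Dividing by $n$, and letting $n\to\infty$ and then $\varepsilon\to0$, proves $h_\phi(\sigma)\le h_m(T)$.

*Step 5: equality.* Suppose that $\mathcal D$ centralizes $\phi$. For $f\in\mathcal D_+$, the functional $\phi(f\,\cdot)$ is positive and has norm $m(f)$. So $f\mapsto\phi(f\,\cdot)$ extends to $L^1(m)$.

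Given any finite Borel partition $\mathcal P$, decompose $\phi$ along the atoms of $\mathcal P_n$, with $U_l=\mathcal P(T^lu)$. Let $\kappa:\mathbb C^{\mathcal P}\to\mathcal D$ be given by a continuous partition of unity that is close in $L^1(m)$ to the indicators of $\mathcal P$. Then $\chi_l$ is independent of $l$ and $n$, and can be made as close to $H_m(\mathcal P)$ as we wish. By (2.1), $h_\phi(\sigma)\ge h_m(T,\mathcal P)$.

For every $T$-invariant measure $m$, the state $m\circ E$ is invariant and is centralized by $\mathcal D$. The last assertion now follows from the classical variational principle. ∎

**2.2. Corollary.** *For a system of commutative type, the variational principle holds if and only if ${\rm ht}(\sigma)=h_{\rm top}(T)$. A state maximizing $h_\phi(\sigma)$ restricts to a measure of maximal entropy for $T$. Conversely, every such measure $m$ gives a maximizing state $m\circ E$.*

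## 3. An upper bound for the topological entropy

Let $\mathcal A=\mathcal O_\Lambda$. For a finite set $W$ of words, let $W^{(r)}$ consist of the words $\nu\xi$ with $|\nu|\le r$ and $\xi$ a suffix of a word in $W$. Put
$$N_r(W)=\sum_L|L\cap W|,$$
where $L$ runs over the distinct sets $\{\alpha\in W^{(r)}:q_\alpha(y)=1\}$ with $y\in Y$.

The idea is to cut the words into overlapping layers, and to record in each layer only the part of the past that the layer sees. The gluing is the partition-of-unity device familiar from property A in coarse geometry.

**3.1. Theorem.** *Let $\Delta$ be an integer-valued function on the words over $\Sigma$ that changes by at most 1 when a letter is inserted anywhere. Put*
$$W_{n,w,i}=\{\alpha:\ n\le|\alpha|<n+w,\ \ i\le\Delta(\alpha)<i+w\}.$$
*Then*
$${\rm ht}(\sigma)\le\sup_{r,w}\ \limsup_n\tfrac1n\log\max_iN_r(W_{n,w,i}).$$

*Proof.* Let $\omega_r$ consist of the elements $S_\mu bS_\nu^*$ with $|\mu|,|\nu|\le r$ and $b$ a projection of $\mathcal Q_r$. These sets increase and have total union.

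Fix $r$, $w>2r$ and $n$. Put $F=[n,n+w)$ and $W_i=W_{n,w,i}$. Only $O(n)$ of the sets $W_i$ are nonempty.

For each $L$ occurring in $N_r(W_i)$, let $e_{i,L}\in\mathcal B$ be the indicator of the points that give $L$, and choose one such point $y_{i,L}$. Let
$$\mathcal C=\bigoplus_{i,L}B\big(\ell^2(L\cap W_i)\big),$$
which has rank $\sum_iN_r(W_i)$. Let the $(i,L)$-component of $\Psi_1(a)$ be the compression of $\Phi_F(a)(y_{i,L})$ to $\ell^2(L\cap W_i)$. Define
$$\Psi_2(t)=w^{-2}\sum_{i,L}\ \sum_{\alpha,\beta\in L\cap W_i}t^{i,L}_{\alpha\beta}\,S_\alpha e_{i,L}S_\beta^*.$$
Both maps are ucp. For $\Psi_2$, note that $\sum_{L\ni\alpha}e_{i,L}=q_\alpha$ for $\alpha\in W_i$, and that each word with length in $F$ lies in exactly $w$ layers.

Let $a=S_\mu bS_\nu^*\in\omega_r$ and $l\le n-r$. For $\alpha,\beta\in W_i$, the entry (1.1) is constant on the support of each $e_{i,L}$. Hence
$$\Psi_2\Psi_1(\sigma^l(a))=\sum_{|\eta|=l}\sum_\xi c(\eta,\xi)\,S_{\eta\mu\xi}\,\rho_\xi(b)\,S_{\eta\nu\xi}^*,$$
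where $c(\eta,\xi)=w^{-2}\#\{i:\eta\mu\xi,\ \eta\nu\xi\in W_i\}$.

There are between $w-r$ and $w$ values of $|\xi|$ for which both words have length in $F$. For these values, $|c(\eta,\xi)-1/w|\le2r/w^2$. For a fixed $|\xi|$, the operators $S_{\eta\mu\xi}\rho_\xi(b)S_{\eta\nu\xi}^*$ are contractions with orthogonal ranges and orthogonal supports, and their sum is $\sigma^l(a)$. So
$$\|\Psi_2\Psi_1(\sigma^l(a))-\sigma^l(a)\|\le3r/w.$$
Since $w$ is arbitrary, the theorem follows. ∎

Taking $\Delta=0$ gives the next bound. It is of the volume entropy type considered in [M2], and we claim no novelty for it.

**3.2. Corollary.** ${\rm ht}(\sigma)\le h_{\rm top}(\Lambda)+\limsup_n\frac1n\log\dim\mathcal Q_n$.

A nonconstant $\Delta$ can do strictly better. The Dyck shift with $N\ge2$ pairs of brackets consists of the sequences in which no opening bracket is closed by a bracket of another kind. Its entropy is $\log(N+1)$ [Kr], and $\dim\mathcal Q_n\ge N^n$.

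**3.3. Corollary.** *For the Dyck shift with $N$ pairs of brackets,*
$$\max_\phi h_\phi(\sigma)={\rm ht}(\sigma)=h_{\rm top}(\Lambda)=\log(N+1).$$

*Proof.* Let $\Delta(\alpha)$ be the maximum, over all suffixes of $\alpha$, of the number of opening brackets minus the number of closing brackets. It satisfies the hypothesis of Theorem 3.1. For admissible $\alpha$ it is the number of unmatched opening brackets.

Let $\alpha$ and $p$ be admissible. List the unmatched opening brackets of $\alpha$ from right to left, and the unmatched closing brackets of $p$ from left to right. Then $\alpha p$ is admissible exactly when the two lists match as far as both go.

Let $W=W_{n,w,i}$ be nonempty and put $k=i+w+r$, so that $k=O(n)$. On $W^{(r)}$ we have $\Delta\le k$. By (Y2), each set $L$ in $N_r(W)$ is therefore determined by a list of at most $k$ closing brackets.

An admissible $\alpha\in W$ has $\Delta(\alpha)\ge i$, so it is compatible with at most $(k+1)N^{w+r}$ such lists. Thus
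$$N_r(W)\le(k+1)N^{w+r}\sum_{n\le t<n+w}\theta_t,$$
and ${\rm ht}(\sigma)\le h_{\rm top}(\Lambda)$.

A measure of maximal entropy on $\Lambda_+$ lifts to a $T$-invariant measure. Theorem 2.1 then provides a state attaining this value. ∎

The volume entropy of the Dyck shift exceeds its topological entropy [MNTY, Appendix A]. So ${\rm ht}(\sigma)$ cannot in general be identified with the volume entropy.

## 4. A lower bound for the topological entropy

An orbit of $T$ follows one branch of the tree of pasts. A completely positive approximation must also respect the partial isometries that exchange branches. We show that this can force it to store information carried by many branches at once.

The counting is modelled on Nayak's bound for quantum random access codes [N]. Identity (4.1) below is an instance of the Knill–Laflamme condition [NC, Chapter 10].

Let $H_2$ be the binary entropy function, to base 2. For each $k\ge1$, fix a linear map $g_k:\mathbb F_2^{2k}\to\mathbb F_2^k$ such that $\lambda\circ g_k$ depends on more than $k/5$ coordinates for every nonzero linear functional $\lambda$. Such a map exists by the Gilbert–Varshamov argument: a random one fails with probability at most $2^k\,2^{-2k(1-H_2(1/10))}<1$.

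We identify $\{+,-\}$ with $\mathbb F_2$. We also regard a word $s\in\{+,-\}^{2^k}$ as a function $\mathbb F_2^k\to\{\pm1\}$.

**4.1. Proposition.** *Let $\Lambda$ be a subshift whose alphabet contains letters $+,-,c$. Suppose that for each $k$ we are given:*

1. *a length $n_k$ and $2k$ marked positions in $[1,n_k]$;*
2. *words $\alpha(v)$ of length $n_k$, for $v\in\{+,-\}^{2k}$, which carry $v$ in the marked positions and agree elsewhere;*
3. *points $y_s\in\Lambda_+$, for $s\in\{+,-\}^{2^k}$, such that $\alpha(v)y_s\in\Lambda_+$ for all $v$, and*
$$c\,\alpha(v)y_s\in\Lambda_+\iff s(g_k(v))=+.$$

*Then ${\rm ht}(\sigma)\ge\limsup_k2^k\log2/n_k$.*

*Proof.* Put $\Gamma=2q_c-1$ and $\omega=\{S_aS_b^*:a,b=\pm\}\cup\{\Gamma\}$. Fix a small $\delta>0$ and write $n=n_k$. Let $(\Psi_1,\Psi_2,\mathcal C)$ approximate $\bigcup_{l<n}\sigma^l(\omega)$ within $\delta$. If the $i$-th marked position is $l_i+1$, put $u^i_{ab}=\sigma^{l_i}(S_aS_b^*)$.

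*Step 1: test operators.* Let $R=(\mathbb C^2)^{\otimes2k}$, with basis indexed by the words $v$. Define ucp maps $\pi_s:\mathcal A\to B(R)$ by
$$\pi_s(a)_{vv'}=E\big(S_{\alpha(v)}^*aS_{\alpha(v')}\big)(y_s).$$
By (1.1), $\pi_s(u^i_{ab})$ is the matrix unit $e^i_{ab}$ in the $i$-th factor. Also $\pi_s(\Gamma)=F_s$, where $F_s={\rm diag}_v\big(s(g_k(v))\big)$.

Let $\mathcal M$ be the span of the $S_\alpha bS_\beta^*$ with $b\in\mathcal Q_{n+1}$, where $\alpha$ and $\beta$ have length $n$ and agree outside the marked positions. Then $\mathcal M=\bigoplus_\zeta B(H_\zeta)$. An index $\zeta$ consists of the unmarked letters and a minimal projection of $\mathcal Q_{n+1}$. The space $H_\zeta\subset(\mathbb C^d)^{\otimes2k}$ is spanned by the admissible fillings of the marked positions. Let $z_\zeta$ be the corresponding central projections, whose sum is 1.

The algebra $\mathcal M$ contains $u^i_{ab}$ and $\Gamma$. In the block $\zeta$, they are the compressions to $H_\zeta$ of $e^i_{ab}$ and of a diagonal symmetry $\Gamma_\zeta$ of $(\mathbb C^d)^{\otimes2k}$.

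Consider the element
$$D_s=\frac1{2k}\sum_{i=1}^{2k}\Big(1-\frac12\sum_{a,b=\pm}u^i_{ab}\otimes e^i_{ab}\Big)+\frac12(1-\Gamma\otimes F_s)\in\mathcal M\otimes B(R).$$
Let $\epsilon=(e_+\otimes e_++e_-\otimes e_-)/\sqrt2$. On $(\mathbb C^d\otimes\mathbb C^2)^{\otimes2k}$, let $\Pi_i$ be the projection onto $\epsilon$ in the $i$-th factor, and put $\mathcal N=\sum_i(1-\Pi_i)$. The $\zeta$-block of $D_s$ is the compression of the positive operator
$$\frac{\mathcal N}{2k}+\frac12(1-\Gamma_\zeta\otimes F_s).$$
We say that $\zeta$ *accepts* $s$ if this block has an eigenvalue at most $6\delta$.

*Step 2: a small rank forces some block to accept many words.* The vector $\Omega=\epsilon^{\otimes2k}\in R\otimes R$ is annihilated by $(\pi_s\otimes{\rm id})(D_s)$. Hence the state
$$\Xi_s=\big\langle\Omega,(\pi_s\Psi_2\Psi_1\otimes{\rm id})(\cdot)\,\Omega\big\rangle$$
satisfies $\Xi_s(D_s)\le3\delta$. By Markov's inequality, the blocks accepting $s$ have total $\Xi_s$-weight at least $1/2$.

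Let ${\rm Tr}$ be the trace of $\mathcal C$ that equals 1 on minimal projections. It dominates every state of $\mathcal C$, so $\Xi_s(z_\zeta\otimes1)\le{\rm Tr}\,\Psi_1(z_\zeta)$. Also $\sum_\zeta{\rm Tr}\,\Psi_1(z_\zeta)={\rm rank}\,\mathcal C$. Summing over $s$ gives
$$\tfrac12\,2^{2^k}\le{\rm rank}\,\mathcal C\cdot\max_\zeta\#\{s:\zeta\text{ accepts }s\}.$$

*Step 3: each block accepts few words.* Fix $\varepsilon\in(0,1/20]$ with $H_2(\varepsilon)+\varepsilon\log_2(2d)\le1/4$. Let $V$ be the spectral subspace $\{\mathcal N\le2\varepsilon k\}$. It is spanned by product vectors that equal $\epsilon$ in all but at most $2\varepsilon k\le k/10$ factors, and $\dim V\le2^{k/2}$.

We claim that for $\xi\in V$ and every function $f$ on $\mathbb F_2^k$,
$$\big\langle\xi,\big(1\otimes{\rm diag}(f\circ g_k)\big)\xi\big\rangle=\Big(2^{-k}\sum f\Big)\|\xi\|^2.\tag{4.1}$$
It suffices to check this when $f$ is a nontrivial character. Then ${\rm diag}(f\circ g_k)$ acts as $Z={\rm diag}(1,-1)$ in more than $k/5$ factors, and as the identity in the others. Any two of the spanning vectors both equal $\epsilon$ in at least one of those factors. Since $\langle\epsilon,(1\otimes Z)\epsilon\rangle=0$, the claim follows.

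Let ${\rm dist}$ denote Hamming distance. Taking $f=(s-s')^2$ in (4.1) gives
$$\|(1\otimes(F_s-F_{s'}))\xi\|^2=4\cdot2^{-k}\,{\rm dist}(s,s')\,\|\xi\|^2\qquad(\xi\in V).\tag{4.2}$$

Suppose that $\zeta$ accepts $s$. Then there is a unit vector $\xi$ with $\langle\xi,\mathcal N\xi\rangle\le12k\delta$ and $\|(\Gamma_\zeta\otimes F_s)\xi-\xi\|^2\le24\delta$. Its projection $\xi_s$ onto $V$ satisfies $\|\xi-\xi_s\|^2\le6\delta/\varepsilon$. So for small $\delta$,
$$\|\xi_s\|^2\ge\tfrac12,\qquad\|(1\otimes F_s)\xi_s-(\Gamma_\zeta\otimes1)\xi_s\|\le C\sqrt\delta.$$
Here and below, $C$ and $C'$ depend only on $d$.

If $\zeta$ accepts both $s$ and $s'$, and $\|\xi_s-\xi_{s'}\|\le\sqrt\delta$, then
$$\|(1\otimes(F_s-F_{s'}))\xi_s\|\le(2C+2)\sqrt\delta.$$
By (4.2), ${\rm dist}(s,s')\le C'\delta\,2^k$.

The unit ball of $V$ is covered by $(1+4/\sqrt\delta)^{2\dim V}=2^{o(2^k)}$ sets of diameter at most $\sqrt\delta$. Hence $\zeta$ accepts at most $2^{(H_2(C'\delta)+o(1))2^k}$ words. By Step 2,
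$$\log{\rm rank}\,\mathcal C\ge\big(1-H_2(C'\delta)-o(1)\big)\,2^k\log2.$$
Divide by $n_k$, and let $k\to\infty$ and then $\delta\to0$. ∎

## 5. Failure of the variational principle

**5.1. Theorem.** *Let $0\le a\le b\le t\le\infty$ with $b<\infty$. There is a subshift $\Lambda$ over a finite alphabet such that the canonical map of $\mathcal O_\Lambda$ satisfies*
$$h_{\rm top}(\Lambda)=a,\qquad\sup_\phi h_\phi(\sigma)=b,\qquad{\rm ht}(\sigma)=t.$$

*Proof.* By Theorem 2.1, we must realize $(a,b,t)$ as $(h_{\rm top}(\Lambda),h_{\rm top}(T),{\rm ht}(\sigma))$.

For a union of subshifts over disjoint alphabets, the algebra and $\sigma$ split as direct sums, so each entry of the triple is a maximum. A one-point subshift realizes $(0,0,0)$. For $a>0$, the $\beta$-shift with $\beta=e^a$ realizes $(a,a,a)$ [PWY, section 7]. It remains to realize $(0,0,t)$ for $0<t\le\infty$, and $(0,b,b)$ for $0<b<\infty$.

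*A common framework.* The alphabet consists of $0$, the *signs* $+$ and $-$, and *markers* $c_1,\dots,c_M$. A *gap* is the number of zeros between two consecutive signs. For a sequence $s$ of signs, write
$$[s]_g=s_1\,0^g\,s_2\,0^{g+1}s_3\cdots s_{|s|}.$$
A word is admissible if:

1. only zeros precede a marker;
2. its gaps strictly increase from left to right;
3. it has no subword in a prescribed family of *forbidden words*, each of the form $c_j0^e[s]_g$.

These conditions pass to subwords and survive padding with zeros, so they define a subshift $\Lambda$. An admissible word of length $n$ has $O(\sqrt n)$ nonzero letters. Hence $h_{\rm top}(\Lambda)=0$.

Let $\alpha$ and $p$ be admissible, with $|\alpha|\le n$. If $p$ contains a marker, then $\alpha p$ is admissible exactly when $\alpha$ consists of zeros. If $p$ consists of zeros, then $\alpha p$ is always admissible.

Otherwise, let $i$ be the number of leading zeros of $p$, and let $g$ be its first gap ($g=\infty$ if there is none). Conditions 1 and 2 for $\alpha p$ depend on $p$ only through
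$$\min(i,n)\quad\text{and}\quad\min(\max(g-i,0),n).\tag{5.1}$$
These data take $O(n^2)$ values. So to count $n$-pasts, up to a polynomial factor, we need only consider *crossing* forbidden words, those that begin in $\alpha$ and end in $p$.

*The triple $(0,0,t)$.* Take a single marker $c$. Put $e_k=\lceil2^k\log2/t\rceil$ if $t<\infty$, and $e_k=k$ if $t=\infty$. Forbid the words
$$c\,0^{e_k}[vs]_k,\qquad k\ge1,\quad|v|=2k,\quad|s|=2^k,\quad s(g_k(v))=-.$$
The first gap of such a word determines $k$.

Proposition 4.1 applies with $\alpha(v)=0^{e_k}[v]_k$ and $y_s=0^{3k-1}[s]_{3k}0^\infty$. Since $n_k=e_k+O(k^2)$, it gives ${\rm ht}(\sigma)\ge t$.

For the reverse inequality, let $t<\infty$. The forbidden words with $e_k\le n$ have $2^k\log2\le tn$ and length $O(n^2)$. Together they have at most $n^{O(1)}e^{tn}$ subwords. The longest prefix of $p$ among these subwords decides, for every $\alpha$, whether one of these forbidden words crosses.

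A crossing forbidden word with $e_k>n$ requires $p$ to begin with $0^i[vs]_k$ and $\alpha$ to end in $c\,0^{e_k-i}$. The word $p$ determines $i$ and $k$, so this excludes at most one ending $c\,0^e$ with $e<n$. That gives $n+1$ possibilities.

Hence $\dim\mathcal Q_n\le n^{O(1)}e^{tn}$, and Corollary 3.2 gives ${\rm ht}(\sigma)\le t$.

We now show that $h_{\rm top}(T)=0$, including when $t=\infty$. Fix $r$, and let $R\ge r$ bound the lengths of the finitely many forbidden words with $e_k\le r$. Let $p'$ be empty or begin with a nonzero letter, and consider $L_r(0^ip')$ as $i$ varies.

For $i\ge R$, this set depends on $i$ only through (5.1) with $n=r$, and through the value of $e_k-i$ when that value lies in $[0,r)$. Here $k$ is the first gap of $p'$. So along a run of zeros, the $r$-past changes a number of times that is bounded in terms of $r$.

A word of length $n$ has $O(\sqrt n)$ runs of zeros. Thus the sequence of $r$-pasts in an $(n,r)$-name changes $O(\sqrt n)$ times. There are therefore $e^{o(n)}$ names, and $h_{\rm top}(T)=0$.

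*The triple $(0,b,b)$.* Choose $M$ and $\lambda\in(0,1]$ with $M\lambda\log2=b$. Forbid the words
$$c_j0^e[s]_0,\qquad e\ge0,\quad1\le j\le M,\quad|s|=M\lfloor\lambda e\rfloor+j+1,\quad s\text{ ending in }-.$$

Let $s$ be a sufficiently long sequence of signs, and let $l<n$. At the point $0^n[s]_00^\infty$, the function $\sigma^l(q_{c_j})$ reads off the sign of $s$ with index $M\lfloor\lambda(n-l)\rfloor+j+1$. So there are at least $2^{M(\lambda n-1)}$ different $(n,1)$-names, and $h_{\rm top}(T)\ge b$.

To count $n$-pasts we distinguish two cases.

Suppose that $p$ does not begin with zeros followed by two adjacent signs. Then a crossing forbidden word has its first sign in $\alpha$, so $e\le n$. Such words have at most $n^{O(1)}2^{M\lambda n}$ subwords, and we argue with the longest prefix as before.

Suppose instead that $p$ begins with $0^i[s]_0$, where $s$ is maximal and $|s|\ge2$. By condition 2, $\alpha$ can contain no sign, so $i\le e<i+n$. The crossing forbidden words are then determined by two pieces of data:

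- the sequence $(\lfloor\lambda(i+u)\rfloor-\lfloor\lambda i\rfloor)_{0\le u<n}$, for which there are $O(n)$ possibilities;
- the signs of $s$, as far as they exist, in a window of $M\lambda n+O(1)$ consecutive places starting at $M\lfloor\lambda i\rfloor+2$.

In both cases the count is at most $n^{O(1)}e^{bn}$. By Corollary 3.2, $b\le h_{\rm top}(T)\le{\rm ht}(\sigma)\le b$. ∎

*Remark.* The subshifts realizing $(0,0,t)$ with $0<t<\infty$ give equality in Corollary 3.2. So 1 is the best constant in (0.1).

**5.2. Theorem.** *Let $\Lambda$ be the subshift over $\{+,-,c\}$ with forbidden words*
$$c\,v\,c\,s\,c,\qquad k\ge1,\quad v\in\{+,-\}^{2k},\quad s\in\{+,-\}^{2^k},\quad s(g_k(v))=-.$$
*Then $\mathcal O_\Lambda$ is simple and purely infinite, and*
$$\sup_\phi h_\phi(\sigma)=h_{\rm top}(\Lambda)<\log3,\qquad{\rm ht}(\sigma)=\infty.$$

*Proof.* Every word without a forbidden subword is admissible, since it can be padded with signs. In particular $S_+$ and $S_-$ are isometries. The presence of a forbidden word gives $h_{\rm top}(\Lambda)<\log3$.

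Proposition 4.1, with $\alpha(v)=v$ and $y_s=c\,s\,c+^\infty$, gives ${\rm ht}(\sigma)=\infty$.

We next count $(n,r)$-names. Consider a forbidden word that begins at most $r$ letters to the left of a word $z$ and ends in $z$. There are two possibilities.

- Its middle $c$ lies to the left of $z$. Then $2k\le r$, and its length is at most some $R=R(r)$.
- The word $z$ begins with $p\,c\,s\,c$, where $p$ and $s$ consist of signs, $|s|=2^k$ and $2k-r<|p|\le2k$.

Let $z$ run over the first $n$ suffixes of a long word. The $r$-past of $z$ is determined by the first $n+R$ letters of that word, unless the second case occurs and the second $c$ of $z$ lies beyond position $n$.

In that event, the first $c$ of $z$ is either the last $c$ up to position $n$ or the first one after it. For each of these two choices, $z$ starts in an interval of length at most $r$. So there are $O(n^2\theta_{n+R})$ names. Hence $h_{\rm top}(T)=h_{\rm top}(\Lambda)$, and Theorem 2.1 applies.

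It remains to prove simplicity and pure infiniteness. Let $a\ge0$ be nonzero. By Lemma 1.1 we may assume $\|E(a)\|=1$. Choose a self-adjoint $a'$ with $\|a-a'\|<1/4$, in the span of the $S_\mu bS_\nu^*$ with $|\mu|,|\nu|\le r$ and $b\in\mathcal Q_r$. By (Y2), $E(a')$ takes a value $\lambda\ge3/4$ at some word $p$ with $|p|\ge r$.

Put $\alpha=p+^jcc$ with $j\ge r$. Choose $j$ so that the length of the last block of signs is at distance more than $r$ from every power of 2. No forbidden word contains $cc$. Therefore $q_\alpha=q_c$, and the first $r+1$ suffixes of $\alpha y$ have the same $r$-pasts as those of $p$, whenever $cy$ is admissible.

Among the first $r+1$ suffixes of $\alpha$, none is a prefix of another. So the terms of $a'$ with $\mu\ne\nu$ vanish under compression by $S_\alpha$, and
$$S_\alpha^*a'S_\alpha=\lambda q_c.$$

A word $y$ cannot make both $c{-}y$ and $c{+}{+}y$ inadmissible, because $y$ determines $k$ and hence the required length of $v$. Thus $1-q_{c-}\le q_{c++}$. It follows that
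$$V=S_-q_{c-}+S_+^2(1-q_{c-})$$
is an isometry with $q_cV=V$.

Then $V^*S_\alpha^*aS_\alpha V$ is within $1/4$ of $\lambda1$, so it is invertible. Since $a$ was arbitrary, $\mathcal O_\Lambda$ is simple and purely infinite. ∎

## 6. The contribution of the homogeneous subalgebra

For general full systems in which the $x_j$ have orthogonal ranges and $\sum_jx_j^*x_j$ is invertible, [PWY, Theorem 7.7] states that
$${\rm ht}(\sigma)\le h_{\rm top}(\ell)+\lim_p{\rm ht}_1(\omega_p).\tag{6.1}$$
Here $\ell$ is the subshift defined by the nonzero products of the $x_j$, and the finite sets $\omega_p\subset\mathcal A^0$ increase and have total union.

When the $x_j$ are $d$ Cuntz isometries, the last term is defined by
$${\rm ht}_a(\omega)=\sup_\delta\limsup_n\tfrac1n\log{\rm rcp}\big(\{x_\mu^*ux_\nu:u\in\omega,\ |\mu|=|\nu|<n\},\ \delta\,d^{-a(n-1)}\big),$$
with rcp computed in $\mathcal A^0$. The remark following that theorem asks whether the last term of (6.1) can be replaced by $\sup_\omega{\rm ht}_0(\omega)$.

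**6.1. Proposition.** *For each $a\in[0,1)$, inequality (6.1) fails with ${\rm ht}_a$ in place of ${\rm ht}_1$, already for two Cuntz isometries. For $a=0$ it fails even with the supremum over all finite $\omega\subset\mathcal A^0$.*

*Proof.* Choose $N$ with $N^{1-a}>2$. Let $\tau$ be the shift on $X=\{1,\dots,N\}^{\mathbb Z}$, and let $o$ be a fixed point. Let $\mathcal A$ be the Pimsner algebra [PWY, 4.9] generated by $C(X)$ and Cuntz isometries $t_1,t_2$ with
$$bt_1=t_1(b\circ\tau),\qquad bt_2=b(o)\,t_2.$$
This system is full and of commutative type.

Put $x_1=(t_1+t_2)/\sqrt2$ and $x_2=(t_1-t_2)/\sqrt2$. These are again Cuntz isometries, they implement the same map $\sigma$, and $h_{\rm top}(\ell)=\log2$.

For $l<n$ we have $t_1^{*n}\sigma^l(b)t_1^n=b\circ\tau^{n-l}$. Hence ${\rm ht}(\sigma)\ge h_{\rm top}(T)\ge\log N$.

On the other hand, for $|\mu|=|\nu|=k$,
$$x_\mu^*bx_\nu=\delta_{\mu\nu}\,b(o)+2^{-k}\,(b-b(o))\circ\tau^k.\tag{6.2}$$
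Let $\omega_p$ consist of the $x_\alpha bx_\beta^*$ with $|\alpha|=|\beta|\le p$, where $b$ is a projection depending only on the coordinates in $[-p,p]$. Fix $p$ and $\delta$, and let $u\in\omega_p$.

By (6.2), if $k>an+C$ then $x_\mu^*ux_\nu$ is within $\delta2^{-a(n-1)}/3$ of a scalar. Here $C$ depends only on $p$ and $\delta$.

The remaining elements lie in the span of the $x_\alpha b'x_\beta^*$ with $|\alpha|=|\beta|=p$, where $b'$ depends on a fixed interval of $an+O(1)$ coordinates. This span is a unital finite-dimensional algebra of rank $O(N^{an})$. By Arveson's extension theorem it is the range of a ucp projection. Hence ${\rm ht}_a(\omega_p)\le a\log N$, while
$$\log2+a\log N<\log N\le{\rm ht}(\sigma).$$

Finally let $a=0$. The maps $u\mapsto x_\mu^*ux_\nu$ are contractive, and $\bigcup_p\omega_p$ is total in $\mathcal A^0$. So ${\rm ht}_0(\omega)=0$ for every finite $\omega\subset\mathcal A^0$. ∎
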